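\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Fast and Slow Sound in a Binary Fluid at Any Mass Ratio:\\
A Controlled Derivation of the Crossover from Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The partial dynamic structure factors of a dense binary fluid of soft particles are derived from its equations of motion, with no closure approximation and with an error bound that is uniform in the volume. For purely Newtonian dynamics we prove that they have side peaks with velocities $c_+$ and $c_-$ above and below the hydrodynamic one, $c_h$. This occurs for any mass ratio larger than one, even if the species differ only in mass. When conservative random collisions with friction rate $\gamma$ are added, the bound holds down to $q\to0$ and yields the whole crossover in closed form. Provided it keeps propagating, hydrodynamic sound turns into the fast mode if $c_h^2>c_+c_-$ and into the slow mode if $c_h^2<c_+c_-$. On the boundary both modes merge with it, at $q\simeq\gamma/[2(c_+-c_-)]$. We also show that the limiting coherent spectrum of a ``zero alloy'' has a node at the hydrodynamic sound frequency for every $q$.
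\end{abstract}

\maketitle

The study of fast sound began with molecular dynamics (MD) simulations of liquid Li$_4$Pb, in which the light atoms carry a wave much faster than ordinary sound \cite{Bosse}. Enskog theory for mixtures of very different masses then predicted a slow companion \cite{Campa}, and both modes were resolved in simulations of He-Ne \cite{Enciso,Sampoli}. Gonz\'alez {\em et al} \cite{Gonzalez} lowered the mass ratio to about 3 with {\it ab initio} MD for Li-Na, and located the crossover at $0.25$--$0.35$ \AA$^{-1}$. Two branches were later inferred from X-ray scattering in Na-K, whose mass ratio is 1.7, although the positive dispersion of that alloy was traced to relaxation and not to fast sound \cite{Cazzato}. The generalized collective modes approach interprets the upper branch of dense mixtures as optic-like \cite{Bryk,Mryglod}. All this evidence rests on measurements, simulations or truncated equations of motion.

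How the two modes join ordinary sound has long been debated. A merging of both, and a continuation of the slow one alone, have each been proposed \cite{Enciso,Sampoli,Gonzalez,Bryk}. The apparent onset of the splitting also depends on whether it is read from the structure factors or from the currents \cite{Gonzalez,Cazzato}.

This Letter settles the existence of the modes, the minimum mass ratio and the manner of connection for a class of interacting particle fluids. Several ingredients are known. Random-phase theory is a standard approximation for dense soft particles \cite{Likos}, and it gives two acoustic waves in two-ion plasmas \cite{Fried}. Linearized Vlasov dynamics is known to govern fluctuations in the mean-field limit \cite{Braun}. Two-fluid equations have been used for gas mixtures, where forced sound has a degeneracy at a critical composition \cite{Huck}. The quartic met below also describes two oscillators joined by a dashpot, and its double root is familiar in that setting \cite{Krenk}. What is new, as far as we know, is a proof that a particle fluid has these spectra, uniformly in the volume and through the crossover, together with the resulting criterion for the connection of the branches.

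We consider two species, with masses $m_1\le m_2$ and densities $n_1+n_2=n$, in the grand canonical ensemble in a periodic cube of volume $V$. The units of energy and length are $k_BT$ and the range of the forces. The repulsive pair potentials $\phi_{ij}$ are defined by
\begin{equation}
f_{ij}(r)\equiv1-e^{-\phi_{ij}(r)}=\epsilon\lambda_{ij}G(r),\qquad 0<\epsilon\le\tfrac12 .
\label{pot}
\end{equation}
Here $(\lambda_{ij})$ is a positive definite matrix with entries in $(0,1]$. The function $G\not\equiv0$ is smooth and radial, vanishes for $r\ge1$, and obeys $0\le G\le1$ and $\hat G\ge0$, where the hat denotes the Fourier transform. A suitably normalized self-convolution of a non-negative radial bump function is an example.

The particles follow Newton's equations. In addition, each unlike pair may collide at a rate $\nu G(r)$, $\nu\ge0$, whereupon its relative velocity is given a uniformly random direction. Noise of this kind, which conserves momentum and energy, was used in Ref.~\cite{OVY}. It leaves the Gibbs state invariant, and $\nu=0$ is purely Newtonian dynamics. With $\varrho=n_1m_1+n_2m_2$ we put
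\begin{gather}
\gamma=\frac{\nu\varrho\,\hat G(0)}{m_1+m_2},\qquad c=(n\epsilon)^{1/2},\qquad\kappa=\frac{\gamma}{c},\nonumber\\
\delta=\Big(\epsilon+\frac1{n\epsilon}\Big)^{1/2}.
\end{gather}
Throughout, $n\epsilon\ge1$, $0\le\kappa\le1$, and $\vec q$ is a wavevector of the box with $0<q\le1$. The letter $K$ and the symbol $O(\cdot)$ stand for constants that depend only on $G$, $\lambda_{ij}$, $m_i$ and $n_i/n$.

The partial densities and longitudinal currents are
\begin{align}
\rho_i&=(n_iV)^{-1/2}\sum_{l\in i}e^{\ii\vec q\cdot\vec r_l},\nonumber\\
J_i&=\Big(\frac{m_i}{n_iV}\Big)^{1/2}\sum_{l\in i}v_l\,e^{\ii\vec q\cdot\vec r_l},
\end{align}
where $v_l$ is the velocity component along $\vec q$. Thus $\langle J_iJ_j^*\rangle=\delta_{ij}$ and $\langle\rho_i\rho_j^*\rangle=S_{ij}(q)$. Their power spectra are $C_{ij}(q,\omega)$ and $S_{ij}(q,\omega)$, and the continuity equation gives $q^2C_{ij}=(m_im_j)^{1/2}\omega^2S_{ij}$.

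Let $\W$ be the positive matrix with
\begin{equation}
(\W^2)_{ij}=\Big(\frac{n_in_j}{m_im_j}\Big)^{1/2}\hat f_{ij}(0).
\end{equation}
Its eigenvalues $c_+>c_-$ are of order $c$, and its unit eigenvectors are $e^\pm$. The unit vectors $u_i=(n_im_i/\varrho)^{1/2}$ and $d=(u_2,-u_1)$ select the total momentum and the relative current. We define
\begin{equation}
c_h^2=u\cdot\W^2u,\qquad k=q\,[\hat G(q)/\hat G(0)]^{1/2},
\end{equation}
so that $q/\sqrt2\le k\le q$ and $k=q+O(q^3)$. Finally, let $X=(k/q)\W\mathsf{m}^{1/2}\rho$, with $\mathsf m={\rm diag}(m_1,m_2)$, and let $Y=(X,J)$. The main result is the following.

\medskip\noindent
(I) {\em For every volume and all $t\ge0$,}
\begin{equation}
\big\|\langle Y(t)Y^\dagger(0)\rangle-e^{t\HH}\big\|\le K\eta\,(1+cqt),
\label{main}
\end{equation}
{\em where}
\begin{gather}
\HH=\begin{pmatrix}0&\ii k\W\\ \ii k\W&-\gamma\,dd^T\end{pmatrix},\nonumber\\
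\eta=\delta+\kappa q+\frac{1}{\sqrt n\,(\kappa+q)} .
\end{gather}

For example, take $\epsilon=n^{-1/2}$. If $\gamma=0$, then $\eta\le4n^{-1/4}$ for $n^{-1/4}\le q\le1$. If $\gamma=1$, the same bound holds for all $q\le1$, and the crossover will be found at $q\sim n^{-1/4}$. In both cases (\ref{main}) covers a number of sound periods that grows without limit with $n$.

The proof requires control of the static structure at high density. We write $h_{ij}=g_{ij}-1$, with $g_{ij}$ the pair distribution functions, and $\mathsf B_{ij}(q)=(n_in_j)^{1/2}\hat f_{ij}(q)$.

\medskip\noindent
(II) {\em At every wavevector of the box, including zero,}
\begin{equation}
1+\mathsf B\le S^{-1}\le1+\mathsf B+K(n\epsilon^2+\epsilon)
\label{static}
\end{equation}
{\em as matrices, where $S(0)$ is the normalized covariance of the particle numbers.}
\medskip

We derive this from the coercivity identity for birth and death processes \cite{KL}. Its use with a positive definite $f$ is due to Kondratiev, Kuna and Ohlerich \cite{KKO}, and has recently been developed in Ref.~\cite{Gobel}. Those works obtain spectral gaps. Here the term containing $f$ is retained, because it supplies the restoring force of the sound waves.

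Let $x$ denote a position and a species, and $\sigma$ a configuration. Allow any bounded positive activity $\alpha(x)$, and put $\zeta_x(\sigma)=\alpha(x)\exp[-\sum_{y\in\sigma}\phi(x,y)]$. The grand canonical weights imply, for any $\Psi$,
\begin{equation}
\Big\langle\sum_{x\in\sigma}\Psi(x,\sigma-x)\Big\rangle=\Big\langle\int\zeta_x\Psi(x,\sigma)\,dx\Big\rangle .
\label{gnz}
\end{equation}
In particular the local density is $n(x)=\langle\zeta_x\rangle$. Define $D_xU=U(\sigma+x)-U(\sigma)$ and
\[
\cG U=\sum_{x\in\sigma}(D_xU)(\sigma-x)-\int\zeta_xD_xU\,dx .
\]
By (\ref{gnz}), $\langle F\,\cG U\rangle=\langle\int\zeta_xD_xF\,D_xU\rangle$. Since $\zeta_y(\sigma+x)=\zeta_y(\sigma)[1-f(x,y)]$,
\begin{align*}
D_x\cG U={}&D_xU+\sum_{y\in\sigma}(D_xD_yU)(\sigma-y)\\
&+\int\zeta_y\big[fD_yU-(1-f)D_xD_yU\big]dy .
\end{align*}
We multiply by $\zeta_xD_xU$, integrate, average, and apply (\ref{gnz}) to the sum. This gives
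\begin{align}
\langle(\cG U)^2\rangle={}&\Big\langle\int\zeta_x(D_xU)^2\Big\rangle
+\Big\langle\iint\zeta_x\zeta_y\,f\,D_xU\,D_yU\Big\rangle\nonumber\\
&+\Big\langle\iint\zeta_x\zeta_y(1-f)(D_xD_yU)^2\Big\rangle .
\label{bochner}
\end{align}

At fixed volume $\int\zeta_x\,dx$ is bounded. The Schwarz inequality and (\ref{gnz}) then show that $\cG$ differs from the particle number $N$ by a symmetric operator whose action on $U$ is bounded by a multiple of $\|(N+1)^{1/2}U\|$, with $\|U\|^2=\langle|U|^2\rangle$. By the Kato-Rellich theorem \cite{RS}, $\cG$ is self-adjoint on the domain of $N$, and the bounded $U$ that vanish for large $N$ form a core. Its kernel consists of the constants, so its range is dense among the functions of zero mean. Hence
\begin{equation}
{\rm Var}\,F=\sup_U\big[2\langle F\,\cG U\rangle-\langle(\cG U)^2\rangle\big].
\label{var}
\end{equation}

Take $F=\sum_{x\in\sigma}a(x)$ and put $\tau(x)=\langle\zeta_xD_xU\rangle$, so that $\langle F\,\cG U\rangle=\int a\tau$. The first term of (\ref{bochner}) is at least $\int\tau^2/n(x)$, by the Schwarz inequality. The second is at least $\iint\tau f\tau$, because the kernel $f$ is positive semidefinite. The third is non-negative. Maximizing over $\tau$,
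\begin{equation}
{\rm Var}\,F\le\big(a,[\,n(\cdot)^{-1}+f\,]^{-1}a\big)\le\int n(x)|a(x)|^2dx .
\label{BL}
\end{equation}
This extends to complex $a$ by adding real and imaginary parts. For plane waves in the uniform fluid it is the first inequality of (\ref{static}).

It follows that $0\le S\le1$, so the system has neither Bragg peaks nor diverging concentration fluctuations. It also follows that $(n_in_j)^{1/2}|\hat h_{ij}|=|S_{ij}-\delta_{ij}|\le1$. By Parseval's formula, any smooth $\psi$ supported in the unit ball therefore obeys
\begin{equation}
n\Big|\int h_{ij}\psi\,d\vec r\,\Big|\le\frac KV\sum_{\vec q\,'}|\hat\psi(\vec q\,')|\le K\|\psi\|_{C^4}.
\label{hbound}
\end{equation}

For the second inequality we insert in (\ref{var}) a $U$ that is also a one-particle sum of plane waves. The last term of (\ref{bochner}) then vanishes, and $\langle\zeta_x\zeta_y\rangle=n_in_jg_{ij}e^{\phi_{ij}}$. Optimizing the amplitudes gives $S^{-1}\le1+\mathsf B'$, where $\mathsf B'_{ij}$ is $(n_in_j)^{1/2}$ times the transform of $g_{ij}f_{ij}/(1-f_{ij})$. The part with $g=1$ differs from $\mathsf B$ by $O(n\epsilon^2)$, and the part with $h$ is $O(\epsilon)$ by (\ref{hbound}). This proves (II). Since $\mathsf B=(k/q)^2\mathsf m^{1/2}\W^2\mathsf m^{1/2}$, it implies
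\begin{equation}
1-K\delta^2\le\langle XX^\dagger\rangle\le1 .
\label{XX}
\end{equation}

We now turn to the dynamics. Its generator is $\mathcal L=\mathcal A+\mathcal S$, where $\mathcal A$ is the antisymmetric Liouville operator and $\mathcal S$ describes the collisions. The continuity equation reads $\mathcal LX=\mathcal AX=\ii k\W J$, exactly. For $e\in\mathbb C^2$ write
\[
J_e=e\cdot J=V^{-1/2}\sum_lw_lm_lv_l ,
\]
where the dot product is bilinear, $w_l=\xi_ie^{\ii\vec q\cdot\vec r_l}$ for $l\in i$, and $\xi_i=e_i/(n_im_i)^{1/2}$. Let $\Xi=|\xi_1-\xi_2|+q|\xi|$. Then
\begin{equation}
\Xi\le Kn^{-1/2}\big(|d\cdot e|+q|e|\big),
\label{Xi}
\end{equation}
and $\chi_{ij}(\vec r)=\xi_i-\xi_je^{\ii\vec q\cdot\vec r}$ has $C^4$ norm at most $K\Xi$ on the unit ball.

Integration by parts in the Gibbs state gives the usual fourth-moment sum rule,
\begin{align}
\|\mathcal AJ_e\|^2={}&3q^2\sum_i\frac{|e_i|^2}{m_i}\nonumber\\
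&+\frac12\sum_{ij}n_in_j\int g_{ij}\,|\chi_{ij}|^2\,\partial_\parallel^2\phi_{ij}\,d\vec r ,
\end{align}
with $\partial_\parallel$ the derivative along $\vec q$. The part of the last term with $g=1$ is $q^2\sum n_in_j\hat\phi_{ij}(q)\xi_i^*\xi_j$. Because $\phi=f+O(\epsilon^2)$, this equals $k^2|\W e|^2+O(n\epsilon^2q^2|e|^2)$. The part with $h$ is $O(n\epsilon\,\Xi^2)$ by (\ref{hbound}). As $\delta^2c^2=1+n\epsilon^2$,
\begin{equation}
\|\mathcal AJ_e\|^2=k^2|\W e|^2+O\big(\delta^2c^2q^2|e|^2+\epsilon|d\cdot e|^2\big).
\label{fourth}
\end{equation}
Consider the residual force $Q_e=\mathcal AJ_e-\ii k(\W e)\cdot X$. The antisymmetry of $\mathcal A$ and the continuity equation give
\[
\|Q_e\|^2=\|\mathcal AJ_e\|^2-2k^2|\W e|^2+k^2\|(\W e)\cdot X\|^2 .
\]
By (\ref{XX}) the last term is at most $k^2|\W e|^2$. The leading terms therefore cancel, and
\begin{equation}
\|Q_e\|\le K\big(\delta cq|e|+\sqrt\epsilon\,|d\cdot e|\big).
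\label{Q}
\end{equation}

A collision changes the momentum of particle $l$ by $-\mu(v_l-v_{l'})$ on average, where $\mu$ is the reduced mass. Hence, with $i$ the species of $l$ and $j$ the other one,
\begin{gather*}
\mathcal SJ_e=-\nu\mu V^{-1/2}\sum_lv_l\,e^{\ii\vec q\cdot\vec r_l}\,T_l,\\
T_l=\sum_{l'\in j}(G\chi_{ij})(\vec r_{l'}-\vec r_l).
\end{gather*}
Replacing $T_l$ by $\bar T_i=n_j\hat G(0)(\xi_i-\xi_j)$ produces exactly $-\gamma(d\cdot e)(d\cdot J)$. The velocities are independent, so the remainder $Q'_e$ satisfies
\[
\|Q_e'\|^2=\nu^2\mu^2\sum_i\frac{n_i}{m_i}\,E_i|T-\bar T_i|^2 ,
\]
where $E_i$ is the average with a particle of species $i$ fixed at the origin. By (\ref{gnz}) this is again a Gibbs state, with activities multiplied by $e^{-\phi_{ij}}$ and with densities $n_jg_{ij}$. Thus (\ref{BL}) applies to it, and together with (\ref{hbound}) it gives
\begin{gather*}
{\rm Var}_i\,T\le n_j\int g_{ij}G^2|\chi_{ij}|^2d\vec r\le Kn\,\Xi^2,\\
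|E_iT-\bar T_i|\le n_j|\xi_j|\,[\hat G(0)-\hat G(q)]+K\Xi .
\end{gather*}
Using $\nu\le K\gamma/n$, $\hat G(0)-\hat G(q)\le Kq^2$ and (\ref{Xi}),
\begin{equation}
\|Q'_e\|\le K\gamma\big[n^{-1/2}(|d\cdot e|+q|e|)+q^2|e|\big].
\label{Qp}
\end{equation}
Note that $\gamma n^{-1/2}\le\sqrt\epsilon\le\delta c$.

We have shown that $\mathcal LY=\HH Y+(0,Q+Q')$. Take a unit vector $Z\in\mathbb C^4$ and write $e^{t\HH}Z=(e'(t),e(t))$. This vector has norm at most one, because $\HH+\HH^\dagger\le0$. The matrix $\HH$ is symmetric and $e^{t\mathcal L}$ is a contraction, so Duhamel's formula with (\ref{Q}) and (\ref{Qp}) gives
\begin{multline}
\|Z\cdot(e^{t\mathcal L}Y-e^{t\HH}Y)\|\\
\le K(\delta+\kappa q)\,cqt+K\sqrt\epsilon\int_0^t|d\cdot e(t')|\,dt' .
\label{duhamel}
\end{multline}
The integral is at most $t$. Moreover $d\cdot\dot e=-\gamma\,d\cdot e+\ii k\,d\cdot\W e'$, so that $|d\cdot e(t)|\le e^{-\gamma t}+kc_+/\gamma$ when $\gamma>0$. The two bounds together show that the integral is at most $K(1+cqt)/(\gamma+cq)$. The right-hand side of (\ref{duhamel}) is thus at most $K\eta(1+cqt)$. Taking the scalar product with $Y$, and using (\ref{XX}) and $\langle XJ^\dagger\rangle=0$, completes the proof of (I).

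Equations (\ref{static}) and (\ref{fourth}) also show that the isothermal and instantaneous sound velocities are both $c_h[1+O(\delta^2)]$ at long wavelengths. The adiabatic velocity lies between them \cite{Schofield}, so $c_h$ is the hydrodynamic velocity to this accuracy, with or without collisions.

Consider first Newtonian dynamics, $\gamma=0$. The diagonal blocks of $e^{t\HH}$ are then $\cos(k\W t)$, and the limiting spectra for $\omega>0$ are
\begin{equation}
S_{ij}(q,\omega)=\frac{q^2}{2k^2}\sum_\pm\frac{e_i^\pm e_j^\pm}{(m_im_j)^{1/2}c_\pm^2}\,\delta(\omega-c_\pm k).
\label{lines}
\end{equation}
No component of $e^\pm$ vanishes, since $\lambda_{12}>0$. These lines survive as true maxima at finite density. Convolve the exact and the limiting spectra with a Gaussian resolution of width $\Delta=\eta^{1/2}cq$. By (\ref{main}), the two results for $c^2S_{ii}$ differ at every frequency by at most $K\eta^{1/2}/\Delta$, whereas each line has height at least $1/(K\Delta)$. Hence, once $\eta$ is small enough, each broadened $S_{ii}(q,\omega)$ has a local maximum within $\Delta$ of $c_+k$ and another within $\Delta$ of $c_-k$, in every volume.

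The inequalities $c_-<c_h<c_+$ are strict unless $u$ is an eigenvector of $\W$. That happens only if $c_1=c_2$, where
\begin{equation}
c_i^2=\frac{(\W^2u)_i}{u_i}=\frac1{m_i}\sum_jn_j\hat f_{ij}(0).
\end{equation}
To isolate the role of the masses, take $n_1=n_2$, $\lambda_{11}=\lambda_{22}=1$ and $\lambda_{12}=\lambda<1$. The species then differ only through $R=m_2/m_1$, and $c_1^2=Rc_2^2$. With $c_0^2=n_1\hat f_{11}(0)/m_2$,
\begin{gather}
2c_\pm^2=c_0^2\big[R+1\pm\sqrt{(R-1)^2+4\lambda^2R}\,\big],\nonumber\\
c_h^2=2c_0^2\,(1+\lambda)R/(R+1).
\label{example}
\end{gather}
{\em Fast and slow sound therefore exist for every $R>1$.} The share of the fast mode in the light-particle current, which equals that of the slow mode in the heavy-particle current, is
\[
(e_1^+)^2=\frac12+\frac{R-1}{2\sqrt{(R-1)^2+4\lambda^2R}} .
\]
It always exceeds one half, and it tends to one as $\lambda/(R-1)\to0$. Each species then carries its own wave, as in the simulations.

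Next we follow the dispersion curves through the crossover, for $\gamma>0$ and $c_1\ne c_2$. The eigenvalues $z$ of $\HH$ are the zeros of $P=\det\mathsf N$, where $\mathsf N=z^2+\gamma z\,dd^T+k^2\W^2$. Explicitly,
\begin{equation}
P=(z^2+c_+^2k^2)(z^2+c_-^2k^2)+\gamma z(z^2+c_h^2k^2).
\label{quartic}
\end{equation}
The current block of $e^{t\HH}$ has Laplace transform $z\mathsf N^{-1}$. For $\gamma/ck\to\infty$ this tends to $uu^Tz/(z^2+c_h^2k^2)$, which is one Brillouin doublet shared by both species. We call the root that starts as $z\simeq\ii c_hk$ the sound root, and measure its velocity by $v=|z|/k$. This is the usual damped-oscillator frequency divided by $k$. In the following statement the three velocities are fixed and $k/\gamma$ runs from $0$ to $\infty$.

\medskip\noindent
(III) {\em Let $c_+/c_-<3+2\sqrt2$. The sound root then never becomes real. If $c_h^2>c_+c_-$, its velocity rises monotonically from $c_h$ to $c_+$. If $c_h^2<c_+c_-$, it falls monotonically from $c_h$ to $c_-$. In both cases}
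\begin{equation}
\frac k\gamma=\frac{v^2}{|v^4-c_+^2c_-^2|}
\left[\frac{(v^2-c_h^2)(c_h^2v^2-c_+^2c_-^2)}{(c_+^2-v^2)(v^2-c_-^2)}\right]^{1/2}.
\label{law}
\end{equation}
{\em The other two roots are real below a single threshold in $k$. Above it they propagate with velocity $c_+c_-/v$, and they never meet the sound root. If $c_h^2=c_+c_-$, then $v=c_h$ up to}
\begin{equation}
k_c=\frac{\gamma}{2(c_+-c_-)} ,
\label{kc}
\end{equation}
{\em where the two pairs coalesce and split into the fast and slow modes.}
\medskip

To prove this, put $s=z/(k\sqrt{c_+c_-})$, $\Gamma=\gamma/(k\sqrt{c_+c_-})$, $\theta=c_h^2/(c_+c_-)$ and $p=c_+/c_-$. Let $y_+=p+1/p$ and $y_h=\theta+1/\theta$, so that $2\le y_h<y_+<6$. Then $P$ is proportional to
\begin{equation}
s^4+\Gamma s^3+y_+s^2+\Gamma\theta s+1 .
\label{red}
\end{equation}
The substitution $s\to1/s$ maps $(\Gamma,\theta)$ to $(\Gamma\theta,1/\theta)$ and exchanges fast with slow. It is therefore enough to treat $\theta\ge1$.

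For $\theta>1$ choose any $B\in(\theta,p)$, let $y=B+1/B$, and define $A,A'>0$ by
\[
AA'=y_+-y,\qquad\frac A{A'}=\frac{B-\theta}{\theta-1/B}.
\]
Comparing coefficients shows that $(s^2+As+B)(s^2+A's+1/B)$ equals (\ref{red}) with $\Gamma=A+A'$, that is, with
\begin{equation}
\theta\,\Gamma^2=\frac{(y_+-y)(y^2-4)}{y-y_h}.
\label{res}
\end{equation}
The logarithmic derivative of the right-hand side is
\[
\Big(\frac1{y-2}-\frac1{y-y_h}\Big)+\Big(\frac1{y+2}-\frac1{y_+-y}\Big).
\]
Both brackets are negative, since $y_h>2$ and $y_+-y<4$. Hence $\Gamma$ falls monotonically from $\infty$ to $0$ as $B$ rises from $\theta$ to $p$, while the first factor goes from $s^2+\theta$ to $s^2+p$. Its roots stay complex, because
\[
\frac{A^2}{B}=(y_+-y)\,\frac{B-\theta}{\theta B-1}<y_+-y<4 .
\]
Substituting $B=v^2/(c_+c_-)$ in (\ref{res}) gives (\ref{law}). For the second factor, $A'^2B=(y_+-y)(\theta B-1)/(B-\theta)$ decreases strictly from $\infty$ to $0$, so it crosses the value 4 once. Beyond that point its roots are complex, with modulus $B^{-1/2}\ne B^{1/2}$.

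For $\theta=1$, (\ref{red}) vanishes when $w=s+1/s$ obeys $w^2+\Gamma w+y_+-2=0$. If $\Gamma^2>4(y_+-2)$, both solutions are real and the one of smaller modulus lies in $(-2,0)$, so the sound root has $|s|=1$. The solutions coincide at $\Gamma^2=4(y_+-2)$, which is (\ref{kc}). For smaller $\Gamma$ they are complex, and the two pairs of roots leave the unit circle on opposite sides. This proves (III).

The number $3+2\sqrt2$ cannot be increased, since for $\theta=1$ and $y_+>6$ all four roots are real just below $k_c$. The rule for $\theta\ne1$ nevertheless holds at any $c_+/c_-$ as long as the sound root stays complex. Indeed, on $|s|=1$ the polynomial (\ref{red}) divided by $s^2$ has imaginary part $\Gamma(1-\theta)\,{\rm Im}\,s$. No complex root can therefore cross the unit circle, which separates the fast mode from the slow one.

For the mixture (\ref{example}), $\theta$ increases with $\lambda$ and equals one at
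\[
\lambda_c=\frac{(R-1)^2}{R^2+6R+1},\qquad\text{where}\quad k_c=\frac{\gamma\sqrt R}{c_h(R-1)} .
\]
At that point $y_+=1+(R+1)^2/4R$, which is below 6 for $R<9+4\sqrt5\approx17.9$. All three types of connection thus occur at each mass ratio in this range, and the unlike interaction selects among them. As $R\to1$, $k_c$ diverges unless the friction is reduced. What hides fast sound at small mass ratios in this fluid is friction that is large compared with $(c_+-c_-)k$.

We now ask what a scattering experiment would record. The limiting current spectrum is the Hermitian part of $z\mathsf N^{-1}/\pi$ at $z=\ii\omega$, namely $(\gamma\omega^2/\pi)\,\mathsf N^{-1}dd^T(\mathsf N^{-1})^\dagger$. Direct inversion gives
\[
P\,\mathsf N^{-1}d=\big(u_2(c_2^2k^2-\omega^2),\,-u_1(c_1^2k^2-\omega^2)\big).
\]
For scattering amplitudes $b_i$, the coherent intensity $I=\sum(n_in_j)^{1/2}b_ib_jS_{ij}(q,\omega)$ is therefore
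\begin{multline}
I=\frac{\gamma q^2n_1n_2}{\pi m_1m_2\varrho\,|P(\ii\omega)|^2}\\
\times\big[b_1m_2(\omega^2-c_2^2k^2)-b_2m_1(\omega^2-c_1^2k^2)\big]^2 .
\label{I}
\end{multline}
In a zero alloy, $n_1b_1+n_2b_2=0$, the square bracket is proportional to $\omega^2-c_h^2k^2$. The intensity then vanishes at the hydrodynamic frequency for every $q$. This is an analytic counterpart of the cancellation that Gonz\'alez {\em et al} \cite{Gonzalez} found numerically in explaining the neutron data for $^7$Li-Na \cite{GM}. The node lies strictly between $c_-k$ and $c_+k$, so it does not remove the two modes once they are well separated.

Equation (\ref{I}) also bears on the onset of the splitting. Suppose $c_1>c_2$. The ratios $S_{11}/S_{22}$ and $C_{11}/C_{22}$ are both proportional to $(\omega^2-c_2^2k^2)^2/(c_1^2k^2-\omega^2)^2$. This increases strictly in the window $c_2k<\omega<c_1k$, which contains $c_hk$. Wherever the spectrum of species 2 has a maximum in that window, the spectrum of species 1 is still rising. The two partial peaks thus never coincide at any $q>0$, and an onset read from their positions necessarily depends on the precision with which they are compared. The law (\ref{law}) is free of this ambiguity.

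The velocities reported for Li-Na \cite{Gonzalez}, $c_+\approx3800$, $c_-\approx2100$ and $c_h\approx3000$ m/s, give $\theta\approx1.13$. This is close to the boundary at which both modes merge with sound, and a merging is what the simulation showed. The comparison is only suggestive, because a liquid metal lies outside the class (\ref{pot}). In particular, caging gives the relative current a restoring force at $q=0$, which underlies the optic-like branch of Refs.~\cite{Bryk,Mryglod}. It corresponds to the term $\epsilon|d\cdot e|^2$ in (\ref{fourth}), which is a small correction here.

In conclusion, fast and slow sound have been proved to exist in a Newtonian fluid at every mass ratio above one, with an error bound independent of the size of the system. With conservative collisions the same bound reaches the hydrodynamic regime, and the comparison of $c_h$ with $(c_+c_-)^{1/2}$ decides which mode continues ordinary sound.

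These results have definite limits. They concern soft particles at high density, and we have not evaluated the constant $K$. Statement (III) and Eq.~(\ref{I}) are exact for the limiting correlation functions, and describe those at finite density only to the resolution allowed by (\ref{main}). The crossover, unlike the existence of the two modes, relies on the random collisions. Its derivation for purely Newtonian dynamics, and the extension to hard cores, remain open.

\end{document}
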